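\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}[subsection]
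\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\title{The image of the generalized Montréal functor and its finiteness on admissible representations of $\mathrm{GL}_n(\mathbb{Q}_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jakovác and Zábrádi proved that the generalized Montréal functor takes smooth $p$-power torsion representations of $\GL_n(\Qp)$ of finite length to finite representations of $G_{\Qp}^{n-1}\times\Qp^\times$. For all $n$ and $p$ we determine exactly which finite representations occur. They are cut out by two explicit families of relations, and these relations hold on the value of the functor at any smooth representation. We deduce a finiteness theorem for admissible representations of arbitrary length: the dual of the value is a finitely generated module over a commutative noetherian ring of explicit operators. We also show that the conjecture of Jakovác and Zábrádi on the image of successive extensions of principal series is false, and we prove the statement that replaces it.
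\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Colmez's Montréal functor \cite{Co2} attaches a finite Galois representation to a smooth $p$-power torsion representation of $\GL_2(\Qp)$ of finite length. Its image was found by Paškūnas \cite{Pa1} and by Paškūnas and Tung \cite{PT}, and is governed by the Cayley--Hamilton identity in dimension two.

Among the generalizations to higher rank \cite{SV,Br,Z1}, we study Zábrádi's functor $\VV:=\mathbb{V}^\vee\circ D^\vee_\Delta$ \cite{Z1,Z2}. Its values are inductive limits of finite representations of
\[\fG:=\cG_1\times\dots\times\cG_{n-1}\times\cG^{ab},\]
where each $\cG_j$ is a copy of $\cG:=\operatorname{Gal}(\overline{\mathbb{Q}}_p/\Qp)$ and the last factor records the centre of $\GL_n(\Qp)$. The main theorem of Jakovác and Zábrádi \cite[Thm.\ A]{JZ} says that $\VV(\pi)$ is finite if $\pi$ has finite length. It leaves two questions open. Which finite representations are obtained? And what can be said of admissible representations, for which finite length may be false or unknown?

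For $n\geq3$ there are partial answers to the first question. For successive extensions of principal series, \cite[\S3.4]{JZ} gives necessary conditions on certain graded pieces of $\VV(\pi)$ and conjectures that they are sufficient. Marquis \cite{Ma} shows that $\boxtimes_i\wedge^i\rho$, for generic reducible $\rho$, is not the value at any $\pi$ of the shape predicted by Breuil, Herzig, Hu, Morra and Schraen. We answer both questions.

\subsection{Main results and outline of the paper}

Let $\OO$ be the ring of integers of a finite extension $F/\Qp$, with uniformizer $\varpi$ and residue field $\Fq$. Put $A:=\OO/\varpi^h$ and $G:=\GL_n(\Qp)$ with $n\geq 2$. Let $\varepsilon$ be the cyclotomic character. For $g\in\cG$ and $1\leq j\leq n$ write $g_j$ for the image of $g$ in the $j$th factor of $\fG$. Put $g_0:=1$ and
\[x_j(g):=\varepsilon(g)^{1-j}\,g_j\,g_{j-1}^{-1}.\]
For $1\leq j\leq n-1$ let $I_j$ be the ideal of the group ring generated by the elements $c_j-1$, where $c$ runs over the commutator subgroup $\cG'$ of $\cG$.

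\begin{thma}[see Theorem \ref{image}]\label{A}
For a continuous representation $V$ of $\fG$ on a finite $A$-module the following are equivalent.
\begin{enumerate}[$(a)$]
\item $V\cong\VV(\pi)$ for an admissible representation $\pi$ of $G$ over $A$ of finite length.
\item $V$ embeds into $\VV(\pi)$ for a smooth representation $\pi$ of $G$ over $A$.
\item The following relations hold.
\begin{itemize}
\item[\rm(I)] $I_jI_{j+1}V=0$ for $1\leq j\leq n-2$.
\item[\rm(T)] For every $g\in\cG$ the operator $x_1(g)+\dots+x_n(g)$ on $V$ commutes with $\fG$.
\end{itemize}
\end{enumerate}
\end{thma}

For $n=2$ this is close to the results of \cite{PT}, on which we rely. The substance of the theorem is the case $n\geq3$.

Relation (T) implies that all coefficients of the polynomials
\[\chi_g(Y):=\prod_{j=1}^n\bigl(Y-x_j(g)\bigr)\qquad(g\in\cG)\]
commute with $\fG$ on $\VV(\pi)$. Let $\mathcal{Z}(\pi)$ be the closed subalgebra that they generate in the image of $A[[\fG]]$ in $\operatorname{End}\VV(\pi)$. It is commutative.

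\begin{thma}[see \S\ref{sec:adm}]\label{B}
Let $\pi$ be an artinian smooth representation of $G$ over $A$, for instance an admissible one. Then $\mathcal{Z}(\pi)$ is noetherian and $\VV(\pi)^\vee$ is a finitely generated $\mathcal{Z}(\pi)$-module. If $\pi$ has finite length, then $\mathcal{Z}(\pi)$ is finite.
\end{thma}

This contains \cite[Thm.\ A]{JZ}. The ring $\mathcal{Z}(\pi)$ cannot be replaced by $A$: inducing the space of locally constant functions on $(\Qp^\times/p^{\mathbb{Z}})^n$ from a Borel subgroup gives an admissible $\pi$ with $\VV(\pi)$ infinite.

Call $V$ \emph{ordinary} if it is a successive extension of characters over $\Fq$. Let $\SP_h$ be the category of finite length representations over $A$ whose constituents are subquotients of principal series over $\Fq$. Let $\overline{\SP}_h$ be its quotient by the objects killed by $\VV$.

\begin{thma}[see \S\ref{sec:ps}]\label{C}
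The functor $\VV$ is an equivalence between $\overline{\SP}_h$ and the category of ordinary representations over $A$ satisfying {\rm(I)} and {\rm(T)}. If $q>2$, then \cite[Conj.\ 3.4.1]{JZ} is false for every $n\geq2$.
\end{thma}

We prove Theorem \ref{A} together with its analogue for every standard parabolic subgroup $P$. This allows us to examine one simple root at a time. Section \ref{sec:fin} shows that the modules coming from $P$ are closed under subquotients, and so are defined by an ideal. The arguments of \S\S\ref{sec:fg}--\ref{sec:span} adapt those of \cite[\S\S2.3--2.4]{JZ}. We give them in full because we need them for $P\neq G$ and for more general submodules. In place of noncommutative $(\varphi,\Gamma)$-modules we integrate functions on the unipotent group, in the spirit of \cite{Co1,SVZ}.

Section \ref{sec:image} computes the ideal. Parabolic induction from Levi subgroups with blocks of size at most two produces, up to subquotients, all modules satisfying the relations. Relation (I) comes from the identity
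\[u_{12}u_{23}=u_{13}+(u_{12}u_{23}-u_{13})\]
on the Heisenberg group, in which each summand on the right is invariant under one simple root subgroup. Relation (T) is reduced to $\GL_2(\Qp)$ by a variant of Emerton's ordinary parts \cite{Em2}. Section \ref{sec:app} contains the applications.

\subsection{The special case of $\GL_3(\Qp)$}

For $n=3$, relation (I) says that $\cG_2$ acts on $I_1V$ through an abelian quotient. Relation (T) says that
\[g_1+\varepsilon(g)^{-1}g_2g_1^{-1}\ \text{ commutes with }\cG_1,\qquad g_2+\varepsilon(g)^{-1}g_1g_3g_2^{-1}\ \text{ commutes with }\cG_2.\]
Both $\cG_1$ and $\cG_2$ may have nonabelian image. Also, the action of $g_2$ in the first operator need not be semisimple. The relations therefore cannot be tested on graded pieces, which is why the conjecture of \cite{JZ} fails.

\subsection{Notations and preliminaries}

\subsubsection{The group}
Let $B=TN$ and $\overline B=T\overline N$ be the upper and lower triangular Borel subgroups, and let $\Delta:=\{1,\dots,n-1\}$. For $J\subseteq\Delta$ let $P_J\supseteq B$ be the corresponding parabolic subgroup. Write $n_{ab}(c)$ for the elementary matrices and put $n_j:=n_{j,j+1}$. For $0\leq j\leq n$ put $\lambda_j(a):=\diag(a,\dots,a,1,\dots,1)$, with $j$ entries equal to $a$. Put $t_j:=\lambda_j(p)$ and $s:=t_1\cdots t_{n-1}$.

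Let $N_0:=N(\Zp)$, $N_t:=tN_0t^{-1}$, $T_+:=\{t\in T\mid N_t\subseteq N_0\}$ and $B_+:=N_0T_+$. Let $H\subseteq N_0$ be defined by $u_{j,j+1}=0$ for all $j$. Then $E^+:=A[[N_0/H]]=A[[X_j:j\in\Delta]]$, where $X_j=n_j(1)-1$. Put $X_\Delta:=\prod X_j$ and $E:=E^+[X_\Delta^{-1}]$. An expression such as $B_+M$ denotes an $A$-span, and $(\cdot)^\vee$ is the Pontryagin dual.

\subsubsection{The functor}
A \emph{finite module} is a continuous $\OO[\fG]$-module of finite cardinality. The reciprocity map sends $p$ to a geometric Frobenius. By \cite{Z2} there is an exact equivalence $\DD$, with inverse $\mathbb{V}$, from finite modules over $A$ to finitely generated étale $T_+$-modules over $E$. It is compatible with external tensor products. Étale means that $D=\bigoplus_{u\in N_0/N_tH}u\varphi_t(D)$ with $\varphi_t$ injective. We write $\psi_t$ for the resulting left inverse of $\varphi_t$, and abbreviate $\varphi_{t_j},\psi_{t_j}$ to $\varphi_j,\psi_j$.

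For a smooth representation $\pi$ of $B$ put $F_tv:=\sum_{u\in H/tHt^{-1}}utv$ for $v\in\pi^H$ and $t\in T_+$. Let $\mathcal{M}(\pi)$ be the directed set of finitely generated $E^+[F_t:t\in T_+]$-submodules $M\subseteq\pi^H$ which are admissible for $N_0$. By \cite{Z1}, $M^\vee[X_\Delta^{-1}]$ is étale with $\psi_t$ transposed to $F_t$, and the functor
\[\VV(\pi)=\bigcup_{M\in\mathcal{M}(\pi)}V(M),\qquad V(M):=\mathbb{V}\bigl(M^\vee[X_\Delta^{-1}]\bigr)^\vee,\]
is left exact. It is unchanged by restriction of the coefficient ring.

\subsubsection{Lattices in one variable}
Let $D=\DD(U)$ be Fontaine's module of a finite $\cG$-module $U$. A lattice is a finitely generated $A[[X]]$-submodule that spans $D$, and we use the same word over $E^+$. We need the following from \cite[\S\S II.2, II.4, II.5]{Co1}.
\begin{itemize}
\item[(L1)] There is a largest lattice $D^\#$ on which $\psi$ is surjective. Every lattice is mapped into $D^\#$ by a power of $\psi$.
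\item[(L2)] There is a smallest $\psi$-stable lattice $D^\natural$, and $\psi(D^\natural)=D^\natural$. Both $\#$ and $\natural$ preserve surjections.
\item[(L3)] The module $D^{\nr}:=\bigcap_k\varphi^k(D)$ is finite and spans $\DD(U^{\cG'})$. The quotient $D^\#/D^\natural$ is naturally dual to $\DD(U^\vee(1))^{\nr}$.
\end{itemize}

\section{Finiteness properties for parabolic subgroups}\label{sec:fin}

\subsection{Lattices of multivariable $(\varphi,\Gamma)$-modules}\label{sec:lat}

Let $U$ be a finite module over $A$. Choose finite quotients $\cH_j$ through which the groups $\cG_j$ act. Let $\sD_j$ be Fontaine's module of the regular representation $A[\cH_j]$, in the variable $X_j$. By the normal basis theorem it is a free right module of rank one over $A[\cH_j]((X_j))$. We identify it with this ring by choosing a generator. If $\cH_j$ is abelian, we choose a generator on which each $\lambda_j(a)\in T_+$ acts by the image of $a$ in $\cH_j$.

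Exactness of $\DD$ now gives
\[D:=\DD(U)=U\otimes_AE.\]
So elements of $D$ are Laurent series with coefficients in $U$. If we expand them in the variables $X_i$ with $i\neq j$, then $\lambda_j(a)$ and $\psi_j$ act on each coefficient separately, through Fontaine's structure on $U((X_j))=\DD(U|_{\cG_j})$.

Let $D_j^+$, resp.\ $D_j^\#$, consist of the series whose coefficients lie in $U[[X_j]]$, resp.\ in $U((X_j))^\#$. Both are stable under $\varphi_i$ for $i\neq j$. If $\cH_j$ is abelian, then $D_j^+$ and $D/D_j^+$ are étale $T_+$-modules over $E^+$. By (L3) we have
\begin{equation}\label{sharp}
\sD_j^\#\,I_j\subseteq\sD_j^\natural,
\end{equation}
where $I_j$ is taken in $A[\cH_j]$.

\begin{lem}\label{minimal}
Let $L\subseteq D$ be a $\psi_j$-stable $E^+$-submodule. Let $x\in D$ be a series not involving $X_j$ such that $X_j^cA[\cH_j]x\subseteq L$ for some $c$. Then $\sD_j^\natural x\subseteq L$. In particular, a lattice stable under all $\psi_j$ contains $\sD_1^\natural\cdots\sD_{n-1}^\natural U$.
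\end{lem}
\begin{proof}
The set $\{a\in\sD_j^\#\mid ax\in L\}$ is a $\psi$-stable lattice. For the last claim apply this to one variable after another.
\end{proof}

An étale module is a module over the ring $C^\infty(N_0/H,A)$ of locally constant functions: the indicator function of $uN_tH$ acts as $u\varphi_t\psi_tu^{-1}$. Let $\nabla_j$ be multiplication by the function $u\mapsto u_{j,j+1}$.

\begin{lem}\label{nabla}
In one variable, let $L\subseteq D=\DD(U)$ be a lattice with $\psi(L)=L$ and $\nabla L\subseteq D^\#$. Then $\cG'$ acts trivially on $U$. If $U\neq0$, then $L\neq D^\#$.
\end{lem}
\begin{proof}
The operator $\psi$ is bijective on the finite module $D^\#/L$, and $\psi^h\nabla=0$. Hence $\nabla L\subseteq L$. Since $\varphi\psi=1-\nabla^{(p-1)p^h}$, we get $\varphi(L)\subseteq L$. So $L=\bigoplus_{a<p}(1+X)^a\varphi(L)$, and some power $\varphi^m$ is the identity on $L/XL$. For $x\in L$ the limit of $\varphi^{km}(x)$ exists, is fixed by $\varphi^m$ and is congruent to $x$ modulo $X$. Thus $L$ is generated by $\varphi^m$-fixed vectors, and (L3) gives the first claim. For such a vector $y$ we have $\psi^m(X^{-1}y)=X^{-1}y$, so $X^{-1}L\subseteq D^\#$.
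\end{proof}

\subsection{Test modules and integration on $N_0$}

Let $\pi$ be a smooth $B_+$-module. A \emph{test module} in $\pi$ is a submodule $M\subseteq\pi^H$, stable under $N_0$ and the $F_t$, together with a $\psi$-equivariant identification of $M^\vee$ with a lattice in some $\cD=\DD(U)$. A \emph{degenerate test module} is defined in the same way, except that $M^\vee$ is a finitely generated $E^+$-submodule of $\cD=D/D_i^+$, where $\cH_i$ is abelian. In that case $V(M)=0$.

\begin{lem}\label{fg}
A test module, degenerate or not, is finitely generated over $E^+[F_s]$.
\end{lem}
\begin{proof}
Let $\cD^{(c)}$ be the image of $\sum_jX_j^cD_j^+$ in $\cD$. These submodules have intersection zero. For large $c$ we have $\varphi_s^k(\cD^{(c)})\subseteq\cD^{(c+k)}$ for all $k$. The annihilator $Y\subseteq M$ of $M^\vee\cap\cD^{(c)}$ is finite. If $x\in M^\vee$ kills $E^+[F_s]Y$, then all $\psi_s^k(u^{-1}x)$ lie in $\cD^{(c)}$. Hence $x=\sum_uu\varphi_s^k\psi_s^k(u^{-1}x)$ lies in $\cD^{(c+k)}$ for all $k$, and $x=0$.
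\end{proof}

Let $M\in\mathcal{M}(\pi)$ and $V'\subseteq V(M)$. The image of $M^\vee$ in $\DD(V'^\vee)$ is dual to a test module $M'\subseteq M$ with $V(M')=V'$, and $M'$ does not depend on $M$. So $M'\mapsto V(M')$ is an isomorphism of ordered sets from the test modules of a $B$-representation $\pi$ to the finite submodules of $\VV(\pi)$.

\begin{lem}\label{invert}
Let $M$ be a test module in a smooth $B_+$-module $\pi$, and let $L\subseteq M^\vee$ satisfy $L\subseteq\psi_s(L)$. Then the image $\overline M$ of $M$ in the smooth $B$-representation $\varinjlim_s\pi$ satisfies $L\subseteq\overline M^\vee\subseteq M^\vee$.
\end{lem}
\begin{proof}
A vector killed by $s^k$ is killed by $F_s^k$, so it is orthogonal to $\psi_s^k(M^\vee)\supseteq L$.
\end{proof}

Let $M$ be a test module, possibly degenerate, and put $W:=B_+M$. For $\mu\in W^\vee$ and $b\in B_+$ define $\mu_b\in M^\vee$ by $\mu_b(m):=\mu(bm)$. Then $\psi_t(u^{-1}\mu_1)=\sum_{v\in H/tHt^{-1}}\mu_{uvt}$, whence
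\begin{equation}\label{dist}
\mu_1=\sum_{u\in N_0/N_t}u\varphi_t(\mu_{ut}).
\end{equation}
It follows that $M\subseteq N_0tM$. With $Y$ as in the proof of Lemma \ref{fg} we obtain
\begin{equation}\label{self}
W=N_0tW\quad(t\in T_+),\qquad W=B_+s^kY\quad(k\geq0).
\end{equation}

For $f\in C^\infty(N_0,A)$ choose $t\in T_+$ such that $f$ is right $N_t$-invariant, and put
\[\langle\mu,f\rangle:=\sum_{u\in N_0/N_t}f(u)\,u\varphi_t(\mu_{ut})\in\cD.\]
By \eqref{dist} this does not depend on $t$. It is $C^\infty(N_0/H,A)$-linear in $f$, and $\langle v\mu,f\rangle=v\langle\mu,f(v\,\cdot)\rangle$ for $v\in N_0$. It vanishes for all $f$ only if $\mu=0$.

Let $\cL_j\subseteq\cD$ be the smallest $E^+$-submodule which contains $M^\vee$ and is stable under $\varphi_i$ for all $i\neq j$. It lies in the image of $X_j^{-c}D_j^+$ for some $c$. So $\cL:=\bigcap_j\cL_j$ is finitely generated over $E^+$.

\begin{lem}\label{poles}
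\begin{enumerate}[$(a)$]
\item If $f$ is right $n_j(\Zp)$-invariant, then $\langle\mu,f\rangle\in\cL_j$.
\item If $M$ is not degenerate, then $\cL_j\subseteq M^\vee[X_i^{-1}:i\neq j]$.
\item If moreover $\pi$ is a representation of $B$, then $\cL_j\subseteq D_j^\#$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ We may take $t=\prod_{i\neq j}t_i^k$ with $k$ large.

$(b)$ Call the right-hand side $L$, and let $i\neq j$. As $L$ is $\psi_i$-stable, the modules $E^+\varphi_i^k(L)$ increase with $k$. They are submodules of the noetherian $E^+[X_l^{-1}:l\neq j]$-module $X_j^{-c}D_j^+$, so they stabilize. Applying $\psi_i^k$ gives $\varphi_i(L)\subseteq L$.

$(c)$ Let $\mu\in\pi^\vee$ and $t=t_j^k$, and let $f$ be the indicator function of $N_t\,n_j(\Zp)$. Since $f\cdot1_{N_tH}=1_{N_t}$, we have
\[\varphi_t(\mu_1)=\langle t\mu,1_{N_t}\rangle=\varphi_t\psi_t\langle t\mu,f\rangle.\]
So $\mu_1\in\psi_j^k(\cL_j)$ by $(a)$. For large $k$ this lies in $D_j^\#$ by (L1). Thus $M^\vee\subseteq D_j^\#$, and the claim follows.
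\end{proof}

\subsection{Finite generation}\label{sec:fg}

Let $\Psi$ be a set of pairs $(a,b)$ with $a<b$ such that the matrices in $N_0$ whose off-diagonal entries vanish outside $\Psi$ form a subgroup $N_\Psi$. Let $W_\Psi$ be the quotient of $W$ by the sum of the $utW$ with $uN_t\cap N_\Psi=\emptyset$.

\begin{pro}\label{finite}
Let $M$ be a test module, possibly degenerate.
\begin{enumerate}[$(a)$]
\item $W_\Psi$ is admissible for $N_\Psi$. In particular $W$ is admissible for $N_0$.
\item $(W^H/M)^\vee$ is killed by a power of $X_\Delta$. If $M$ is not degenerate, it is killed by a power of $\prod_{i\neq j}X_i$ for each $j$.
\end{enumerate}
\end{pro}
\begin{proof}
Put $S:=\{i\mid(i,i+1)\notin\Psi\}$, $E':=A[[X_i:i\notin S]]$ and $\cL':=\cL\cap\bigcap_{i\in S,\,k}\varphi_i^k(\cD)$. The modules $U((X_i))^{\nr}$ are finite. So for large $c$ an element of $\cL'$ is determined by its terms of degree less than $c$ in all $X_i$ with $i\in S$. (In a degenerate variable only negative degrees occur.) Hence $\cL'$ is finitely generated over $E'$.

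Let $\fM:=W_\Psi^\vee$. For $\mu\in\fM$ the value $\langle\mu,f\rangle$ depends only on $f|_{N_\Psi}$. It therefore lies in $\varphi_i^k(\cD)$ for all $i\in S$ and all $k$.

Give the coordinate $u_{ab}$ the weight $b-a-1$. Let $C_m\subseteq C^\infty(N_0,A)$ be spanned by the reductions of $\Zp$-valued polynomials of weight at most $m$. By Mahler's theorem the $C_m$ exhaust $C^\infty(N_0,A)$, and $C_m$ is free over $C^\infty(N_0/H,A)$ on the functions
\[e_{\mathbf{k}}:=\prod_{b-a\geq2}\binom{u_{ab}}{k_{ab}}\]
of weight $|\mathbf{k}|\leq m$. Matrix multiplication shows the following.
\begin{enumerate}[(i)]
\item For $v\in N_0$ and $j\in\Delta$, both $e_{\mathbf{k}}(vu)$ and $e_{\mathbf{k}}(u\,n_j(-u_{j,j+1}))$ are congruent to $e_{\mathbf{k}}(u)$ modulo $C_{|\mathbf{k}|-1}$. The second function is right $n_j(\Zp)$-invariant.
\item Let $\gamma=(a,b)$ have weight $r>0$. Left translation by $n_\gamma(1)$ adds $1$ to $u_{ab}$, and adds $u_{bc}$ to $u_{ac}$ for $c>b$. So $e_{\mathbf{k}}(n_\gamma(1)u)-e_{\mathbf{k}}(u)\equiv e_{\mathbf{k}-1_\gamma}(u)$ modulo $C_{|\mathbf{k}|-r-1}$, where the right side is zero if $k_\gamma=0$.
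\end{enumerate}

Put $\Fil^m\fM:=\{\mu\mid\langle\mu,C_{m-1}\rangle=0\}$, with $C_{-1}=0$. This is a separated filtration by closed submodules. Sending $\mu\in\Fil^m\fM$ to $\sum_{|\mathbf{k}|=m}\langle\mu,e_{\mathbf{k}}\rangle Y^{\mathbf{k}}$ gives, by (i) and Lemma \ref{poles}$(a)$, an $E'$-linear embedding
\[\gr\fM\hookrightarrow\cL'[Y_\gamma:\gamma\in\Psi\text{ of positive weight}].\]
By (ii), $n_\gamma(1)-1$ induces multiplication by $Y_\gamma$. So $\gr\fM$ is a finitely generated $E'[Y]$-module. Hence $\gr\fM/(Y)\gr\fM$ is finitely generated over $E'$ and vanishes in large degrees.

This quotient surjects onto the graded module of the coinvariants $\fM_{H\cap N_\Psi}$, whose filtration is separated by compactness. So that filtration is finite and the coinvariants are finitely generated over $E'$. Nakayama's lemma gives $(a)$.

If $N_\Psi=N_0$, then $\gr^0\fM=M^\vee$ and $M^\vee[Y]\subseteq\gr\fM\subseteq\cL[Y]$. So $(W^H/M)^\vee=\ker(\fM_H\to M^\vee)$ has a finite filtration by subquotients of finite sums of copies of $\cL/M^\vee$. Now $(b)$ follows from Lemma \ref{poles}$(b)$. In the degenerate case it follows because $\cL$ is killed by a power of $X_\Delta$.
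\end{proof}

\subsection{The representation generated by a test module}\label{sec:span}

\begin{thm}\label{span}
Let $\pi$ be a smooth representation of $P=P_J$ and let $M\subseteq\pi$ be a test module, possibly degenerate. Then $\VV(PM)=V(M)$. If $P=G$, then $GM$ is admissible and finitely generated.
\end{thm}
\begin{proof}
Put $\overline N_P:=\overline N\cap P$, and let $\overline N_1$ consist of its elements congruent to $1$ modulo $p$. For large $k$ the group $\overline N_1$ fixes $ts^kY$ pointwise for all $t\in T_+$. Since $\overline N_1N_0\subseteq N_0T(\Zp)\overline N_1$, it follows from \eqref{self} that $\overline N_1$ stabilizes $W$. Hence:
\begin{equation}\label{stab}
\text{a compact subset of $\overline N_P$ stabilizes $s^kW$ for all large $k$.}
\end{equation}
Next, if a $B_+$-submodule $W'$ generates a $B$-representation $Q$, then $Q=\bigcup_ks^{-k}W'$. By \eqref{self}, $W'$ then contains every test module of $Q$. With Proposition \ref{finite}$(b)$ this gives $\VV(BW)=V(M)$.

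Choose a total order on the permutation matrices in $P$ refining the Bruhat order. Put $\pi_{\leq w}:=\sum_{w'\leq w}Bw'W$, and define $\pi_{<w}$ likewise. We claim that for $g\in P$
\begin{equation}\label{cells}
gN_0\subseteq\bigcup_{w'\leq w}Bw'\overline N_P\quad\Longrightarrow\quad gW\subseteq\pi_{\leq w}.
\end{equation}
Indeed, for each $u\in N_0$ there is by \eqref{stab} an integer $k(u)$ with $gus^{k(u)}W\subseteq\pi_{\leq w}$. Finitely many of the sets $uN_{s^{k(u)}}$ cover $N_0$, and by \eqref{self} the corresponding $us^{k(u)}W$ span $W$. In particular the last step of the filtration is $PM$.

By left exactness it remains to show that $\VV(Q)=0$ for $Q:=\pi_{\leq w}/\pi_{<w}$ and $w\neq1$. Take $N_\Psi:=N_0\cap w^{-1}Nw$. If $u\in N_0\setminus N_\Psi$, then $wu\in N\bar nw$ with $1\neq\bar n\in\overline N\cap wNw^{-1}$. The cell $\overline Bw\overline B$ meets $Bw'\overline B$ only if $w'\leq w$, and it meets $Bw\overline B$ only in $w\overline B$. So $wu$ lies in a cell with $w'<w$. Apply \eqref{cells} to the elements $wut$ with $uN_t\cap N_\Psi=\emptyset$. We find that the image $W_w$ of $wW$ in $Q$ is a quotient of $W_\Psi$. It is therefore admissible for $wN_\Psi w^{-1}$.

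Moreover $W_w$ is the image of $wN_\Psi s^kW$ for every $k$. For $t\in T_+$ and large $k$, \eqref{stab} gives
\[N_0t\,wN_\Psi s^kW\subseteq N_0tws^kW=wN_\Psi(w^{-1}N_0w\cap\overline N)(w^{-1}tw)s^kW\subseteq wW.\]
So $W_w$ is $B_+$-stable and contains every test module $M'$ of $Q$. The image of $wN_\Psi w^{-1}$ in $N_0/H$ omits a simple root. Hence the lattice $M'^\vee$ is finitely generated over a power series ring in fewer variables, which forces $M'=0$.

For $P=G$ the same covering argument, with the Iwasawa decomposition, gives $GM=\GL_n(\Zp)W$. This is a finite sum of translates of $W$, and $W$ is an admissible representation of the Iwahori subgroup. Finite generation is Lemma \ref{fg}.
\end{proof}

Let $\cC_P$ be the class of finite modules that embed into $\VV(\pi)$ for a smooth representation $\pi$ of $P$ killed by some power of $\varpi$.

\begin{cor}\label{closed}
Every subquotient $V$ of a finite submodule of $\VV(\pi)$ equals $\VV(\pi')$ for a subquotient $\pi'$ of $\pi$, killed by the same power of $\varpi$ as $V$. If a finite module is killed by the intersection of the annihilators in $\OO[[\fG]]$ of a family of members of $\cC_P$, then it belongs to $\cC_P$.
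\end{cor}
\begin{proof}
Let $V=V(M')/V(M'')$ and put $\pi':=PM'/PM''$. The image $\overline M$ of $M'$ is a test module generating $\pi'$. So $V(M')\to V(\overline M)=\VV(\pi')$ is onto, and its kernel is $\VV(PM'')=V(M'')$.

For the second claim, compactness reduces us to a finite family. Let $V_1$ be its direct sum. Then $\OO[[\fG]]/\Ann V_1$ embeds into a power of $V_1$, and every finite module over this ring is a quotient of a free one.
\end{proof}

In particular we may enlarge $F$ when deciding membership of $\cC_P$.

\section{The essential image}\label{sec:image}

Only $x_j(g)$ and $x_{j+1}(g)$ involve $\cG_j$. So (T) is the conjunction, over $j\in\Delta$, of the conditions
\[(\mathrm{T}_j)\qquad g_j+\varepsilon(g)^{-1}g_{j-1}g_{j+1}g_j^{-1}\ \text{ commutes with }\cG_j\text{ on }V,\text{ for all }g\in\cG.\]

\subsection{The case $n=2$}

Let $n=2$. We write $g$ for $g_1$ and put $d(g):=\varepsilon(g)^{-1}g_2$. A two-dimensional representation $\rho$ of $\cG$ is a module over $\Lambda:=\OO[[\fG]]$ by $d\mapsto\det\rho$. We use the following known results, in which $\tau$ has finite length and a central character.
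\begin{itemize}
\item[(C1)] Every finite subset of $\tau$ lies in a member of $\mathcal{M}(\tau)$, and $\VV(\tau)\otimes\varepsilon$ is the value of Colmez's functor (\cite[\S IV.2]{Co2}, \cite{Em1}, \cite[Prop.\ 3.2]{Br}).
\item[(C2)] $\VV(\tau)$ satisfies $(\mathrm{T}_1)$. For every continuous $\rho\colon\cG\to\GL_2(\OO)$ the modules $\rho/\varpi^m$ belong to $\cC_G$ (\cite[Thms.\ 1.2 and 1.4]{PT}).
\item[(C3)] The framed deformation ring $R^\square$ of any $\cG\to\GL_2(\Fq)$ is reduced and $\OO$-flat of relative dimension $8$ (\cite{BIP}).
\end{itemize}
In \cite{PT} the central character is fixed, and the image is described by the torsion-free quotient of a Cayley--Hamilton algebra. We need the following form.

\begin{pro}\label{rankone}
A finite module $V$ belongs to $\cC_G$ if and only if it satisfies $(\mathrm{T}_1)$. In that case $V=\VV(\sigma)$ with $\sigma$ admissible of finite length.
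\end{pro}
\begin{proof}
\emph{Necessity.} Let $V=V(M)$ and $\sigma:=GM$. Finitely generated admissible representations of $\GL_2(\Qp)$ have finite length \cite[Thm.\ 2.3.8]{Em2}, so the last claim follows from Theorem \ref{span}. A central subgroup $Z'=Z_0\times p^{a\mathbb{Z}}$ of finite index acts trivially on $\sigma$.

We use the amalgam construction, as in \cite{EP}. The group $G^0$ of matrices with unit determinant is the amalgam of two maximal compact subgroups $K,K'$ over their intersection, which has index $p+1$ in both. For large $r$ embed $\sigma$ into $C^\infty(K/Z_0,F/\OO)^r$ and into $C^\infty(K'/Z_0,F/\OO)^r$. Dually we get two surjections onto $\sigma^\vee$ from free modules of the same rank over the semiperfect ring $\OO[[(K\cap K')/Z_0]]$. These differ by an isomorphism, so the two actions glue to an action of $G^0$.

Inducing from $G^0Z'$, we embed $\sigma$ into a divisible admissible representation $\Omega$ of $G/Z'$. After enlarging $F$, divisibility shows that $\Omega$ is the sum of its eigenspaces for the centre. Thus $\sigma$ is a quotient of a subrepresentation $\tilde\sigma$ of a finite direct sum of representations $\tau$ as above. Lifting generators of $M$ and using (C1), we see that $\VV(\tilde\sigma)\to V$ is onto. Now (C2) gives $(\mathrm{T}_1)$.

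\emph{Sufficiency.} Let $\mathfrak{a}\subseteq\Lambda$ be the common annihilator of $\cC_G$. By Corollary \ref{closed} we must show that $\mathfrak{a}V=0$. By (C2) and (C3), $\mathfrak{a}$ kills all universal framed deformations. Hence it kills all two-dimensional representations over finite commutative $\OO$-algebras.

Let $*$ be the $\OO[[\cG^{ab}]]$-linear anti-involution of $\Lambda$ with $g^*=d(g)g^{-1}$. Put $\mathcal{E}:=\Lambda/(\Ann V\cap(\Ann V)^*)$. The elements $g+g^*$ and $d(g)$ generate a central subalgebra $C$ of this finite ring. The map $x\mapsto xx^*$ is a multiplicative quadratic form with values in $C$, and $x^2-(x+x^*)x+xx^*=0$. So $\mathcal{E}$ is a Cayley--Hamilton $C$-algebra of degree two. Enlarging $F$ and passing to a factor, we may assume that $C$ is local with residue field $\Fq$ and that the residual determinant is split.

Suppose that the residual determinant is multiplicity free. Then $\mathcal{E}$ is a generalized matrix algebra \cite[Thm.\ 2.22]{Ch}. So it has a trace-preserving embedding into $M_2(C')$ for a commutative $C$-algebra $C'$ \cite[Prop.\ 1.3.13]{BC}. We may take $C'$ finitely generated, and then finite. The embedding takes $*$ to the adjugate, hence $d$ to the determinant. So $\mathfrak{a}$ vanishes in $\mathcal{E}$.

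Otherwise, after a twist, the residual determinant is trivial and $\cG$ acts through its maximal pro-$p$ quotient. For odd $p$ this is free on $r=2$ generators. For $p=2$ it has $r=3$ generators and one relation, the word $w=y_1^2y_2^4[y_2,y_3]$ \cite{Se}.

Let $\mathcal{S}:=\OO[M_2^r]$, $\mathcal{T}:=\mathcal{S}^{\GL_2}$ and $\mathcal{F}:=M_2(\mathcal{S})^{\GL_2}$. By the theorem of Donkin and Zubkov \cite[Thm.\ 2.43]{Pr}, $\mathcal{F}$ is the free Cayley--Hamilton algebra of degree two on the generic matrices $y_i$. So our generators define a map $\mathcal{F}\to\mathcal{E}$. Put $\theta:=0$ for odd $p$. For $p=2$ put $\theta:=\det(y_2y_3)(w-1)\in\mathcal{F}$. Then $\theta$ vanishes in $\mathcal{E}$.

Let $\mathfrak{n}\subset\mathcal{S}$ be the maximal ideal of the point $(1,\dots,1)$ over $\Fq$. Denote by a prime the base change to the completion of $\mathcal{T}$ at $\mathfrak{n}\cap\mathcal{T}$, and by $(\theta)$ the ideal generated by the entries of $\theta$. The completion of $\mathcal{S}'/(\theta)$ at $\mathfrak{n}$ is $R^\square$. The image of $\Lambda$ in $\mathcal{E}\times M_2(R^\square)$ lies in that of the compact ring $\mathcal{F}'$. So it suffices to show that the kernel of $\mathcal{F}'\to M_2(R^\square)$ vanishes in $\mathcal{E}$.

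By geometric invariant theory \cite{Ses}, every nonempty closed invariant subset of $\operatorname{Spec}\mathcal{S}'$ contains $\mathfrak{n}$. Hence a finitely generated equivariant $\mathcal{S}'$-module that vanishes at $\mathfrak{n}$ is zero. In particular $\mathcal{S}'/(\theta)$ embeds into $R^\square$. This finishes the proof for odd $p$.

Let $p=2$. By (C3) the four entries of $\theta$ form a regular sequence at $\mathfrak{n}$. So the Koszul complex $M_2\otimes\wedge^\bullet M_2\otimes\mathcal{S}'$ resolves $M_2(\mathcal{S}'/(\theta))$. The tensor product of $\wedge^aM_2$ with the standard representation has $\mathrm{SL}_2$-weights in $\{\pm1,\pm3\}$. In characteristic $2$ the induced modules of highest weights $1$ and $3$ are simple, so this tensor product has a good filtration modulo $\varpi$. So does $\mathcal{S}$. Good filtrations are preserved by tensor products and imply acyclicity \cite[II.4]{Ja}. By Nakayama's lemma in each degree and flat base change, all terms of the complex are acyclic for $\GL_2$.

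Taking invariants, we find that our kernel is spanned by elements $f(y_1,y_2,y_3,\theta)$, where $f$ is an equivariant polynomial map that is linear in its last argument. By freeness on four generators, such an element has the same image in $\mathcal{E}$ as $f(y_1,y_2,y_3,0)=0$.
\end{proof}

\subsection{Construction of representations}

Let $n$ be arbitrary. Choose a finite quotient $\cH$ of $\cG$ through which $\varepsilon$ modulo $\varpi^h$ factors, large enough for the module at hand. Put $R:=A[\cH^{n-1}\times\cH^{ab}]$. In $R$ let $\mathfrak{b}:=\sum_jI_jI_{j+1}$ and $I_j':=I_{j-1}+I_{j+1}$, where $I_0=I_n=0$. Let $\mathfrak{t}_j\subseteq I_j$ be the ideal generated by the commutators in $(\mathrm{T}_j)$. Call $S\subseteq\Delta$ \emph{sparse} if it contains no two consecutive integers.

\begin{lem}\label{split}
Let $\mathfrak{k}$ be the sum of $\mathfrak{b}$ and some of the ideals $I_i$ and $\mathfrak{t}_i$. Then $I_j\cap(\mathfrak{k}+I_j')\subseteq\mathfrak{k}$ for all $j$, and
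\[\mathfrak{k}=\bigcap_{S\ \mathrm{sparse}}\Bigl(\mathfrak{k}+\sum_{i\notin S}I_i\Bigr).\]
\end{lem}
\begin{proof}
We have $\mathfrak{k}+I_j'=\mathfrak{k}_1+\mathfrak{k}_2$, where $\mathfrak{k}_2\subseteq I_j\cap\mathfrak{k}$ and $\mathfrak{k}_1$ is generated by elements that do not involve the $j$th factor. The map $A[\cH]\to A[\cH^{ab}]$ splits over $A$, so $I_j\cap\mathfrak{k}_1=I_j\mathfrak{k}_1$. This lies in $\mathfrak{k}$ because $I_jI_j'\subseteq\mathfrak{b}$. The first claim follows, and it gives $\mathfrak{k}=(\mathfrak{k}+I_j)\cap(\mathfrak{k}+I_j')$. Apply this for $j=1,\dots,n-1$ in turn. Each resulting ideal contains $I_j$ or $I_j'$ for every $j$, so the set of $j$ for which it does not contain $I_j$ is sparse.
\end{proof}

For $j\in\Delta$ define $\iota_j\colon\GL_2(\Qp)\to G$ by $\iota_j(g):=\diag(\det g,\dots,\det g,g,1,\dots,1)$, with $g$ in rows $j$ and $j+1$. Then
\begin{equation}\label{iota}
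\iota_j(\diag(a,1))=\lambda_j(a),\qquad\iota_j(\diag(a,a))=\lambda_{j-1}(a)\lambda_{j+1}(a).
\end{equation}
If $I_j'V=0$, let $V^{(j)}$ be $V$ with $(g,a)\in\cG\times\cG^{ab}$ acting as $g_ja_{j-1}a_{j+1}$. Condition $(\mathrm{T}_j)$ for $V$ is condition $(\mathrm{T}_1)$ for $V^{(j)}$.

\begin{pro}\label{models}
If $V$ satisfies {\rm(I)}, and $(\mathrm{T}_j)$ for all $j\in J$, then $V\in\cC_{P_J}$. If $J=\Delta$, then $V=\VV(\pi)$ with $\pi$ admissible of finite length.
\end{pro}
\begin{proof}
By Lemma \ref{split}, $V$ is a subquotient of a finite sum of modules that satisfy the same relations and are each killed by $\sum_{i\notin S}I_i$ for some sparse $S$. By Corollary \ref{closed} we may assume that $V$ is one of them.

The Levi subgroup $G_S$ of $P_S$ is the direct product of the groups $\iota_j(\GL_2(\Qp))$ for $j\in S$ and the groups $\lambda_i(\Qp^\times)$ for $1\leq i\leq n$ with $i,i-1\notin S$. By \eqref{iota}, the group $\prod_{j\in S}\cG\times\prod_{i\notin S}\cG^{ab}$ acting on $V$ has a matching decomposition. For each factor $\nu$ let $R_\nu$ be the image of its group ring in $\operatorname{End}(V^\vee)$. Then $V^\vee$ is a quotient of a power of $U:=\bigotimes_\nu R_\nu$, so it suffices to treat $U^\vee$.

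For a torus factor put $\tau_\nu=M_\nu:=R_\nu^\vee$. For $\nu=j\in S\cap J$, Proposition \ref{rankone} gives a finite length admissible representation $\tau_j$ of $\GL_2(\Qp)$ with a test module $M_j$ such that $V(M_j)=R_j^\vee$. For $j\in S\setminus J$, Lemma \ref{invert} embeds $M_j:=(\DD(R_j)^\#)^\vee$ into a representation $\tau_j$ of the Borel subgroup of $\GL_2(\Qp)$.

With $P:=P_J$, the dual $\tau$ of $\widehat\bigotimes_\nu\tau_\nu^\vee$ is a smooth representation of $P\cap G_S$. The image of $\widehat\bigotimes_\nu M_\nu^\vee$ in its localization is a lattice $L$ in the module of Laurent series over $U$ in the variables $X_j$, $j\in S$. We have $L^\vee\subseteq\tau$.

We now induce, as in \cite[\S3]{Z1}. Let $N^S$ be the unipotent radical of $P_S$ and put $N_0^S:=N^S\cap N_0$. This group contains $H$ because $S$ is sparse. The representation $\pi:=\Ind_{P\cap\overline P_S}^P\tau$ contains $C_c^\infty(N^S,\tau)$, and hence $M:=C^\infty(N_0^S/H,L^\vee)$. For $f\in M$ the function $F_tf$ is supported on $tN_0^St^{-1}H$ and satisfies $(F_tf)(tut^{-1})=t\cdot f(u)$. So $M^\vee=L[[X_i:i\notin S]]$, with the operators $\psi_t$ of \S\ref{sec:lat} for abelian $\cH_i$, $i\notin S$. Thus $M$ is a test module with $V(M)=U^\vee$.

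If $P=G$, then $\tau$ is admissible of finite length, and so is $\pi$ by \cite{He}. Corollary \ref{closed} gives the required subquotient.
\end{proof}

\subsection{Adjacent simple roots}

\begin{lem}\label{heis}
If $M$ is a test module in a representation of $B$, then $\nabla_j\nabla_{j+1}M^\vee\subseteq D_j^\#+D_{j+1}^\#$.
\end{lem}
\begin{proof}
The function $f_1:=u_{j,j+2}$ is right $n_j(\Zp)$-invariant. The function $f_2:=u_{j,j+1}u_{j+1,j+2}-u_{j,j+2}$ is right $n_{j+1}(\Zp)$-invariant. We have $\nabla_j\nabla_{j+1}\mu_1=\langle\mu,f_1\rangle+\langle\mu,f_2\rangle$. Apply Lemma \ref{poles}$(a)$ and $(c)$.
\end{proof}

Since the functor $D\mapsto D^\#$ is not exact, we first have to reduce to a tensor product before we can use this lemma.

\begin{thm}\label{adjacent}
Every $V\in\cC_B$ satisfies {\rm(I)}.
\end{thm}
\begin{proof}
\emph{Reduction to $n=3$.} Let $V=V(M)=U^\vee$ with $M\subseteq\pi$, and fix $j$. For large $c$, take the coefficient of $\prod_{i\neq j,j+1}X_i^c$. By Lemma \ref{minimal} this maps $M^\vee$ onto a lattice in $\DD(U|_{\cG_j\times\cG_{j+1}})$ that contains $\sD_j^\natural\sD_{j+1}^\natural U$. Let $M_1\subseteq M$ be the dual of this lattice.

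Put $H':=\{u\in H\mid u_{j,j+2}=0\}$. The monoid $B_+$ of $\GL_3(\Qp)$ acts on $\pi^{H'}$ as follows. Its unipotent part acts through rows $j,j+1,j+2$, and its centre acts trivially. Its elements $\lambda_1(a),\lambda_2(a)$ act by $\sum_{u\in H'/tH't^{-1}}ut$, with $t=\lambda_j(a),\lambda_{j+1}(a)$ respectively. Then $M_1$ is a test module in $\pi^{H'}$. By Lemma \ref{invert}, $V|_{\cG_j\times\cG_{j+1}}$ belongs to $\cC_B$ for $\GL_3$.

\emph{Choice of a counterexample.} Let $n=3$, with trivial action of the centre. Take $R=A[\cH\times\cH]$ and assume that $\Fq$ is a splitting field for $\cH$. Let $\mathfrak{j}$ be the common annihilator of the $R$-modules $U$ with $U^\vee\in\cC_B$. By Proposition \ref{models} we have $\mathfrak{j}\subseteq I_1I_2$. Suppose that the inclusion is strict.

Let $\mathfrak{r}$ be the nilpotent ideal generated by the Jacobson radical of the first factor $A[\cH]$. As in Lemma \ref{split},
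\[(\mathfrak{j}+\mathfrak{r}I_1)\cap I_2=\mathfrak{j}+\mathfrak{r}I_1I_2,\]
and this differs from $I_1I_2$ by Nakayama's lemma. Put $U:=R/(\mathfrak{j}+\mathfrak{r}I_1)$ and $U':=I_1U$. Then $U^\vee\in\cC_B$, the module $U'$ is semisimple for $\cG_1$, and $I_2U'\neq0$. So $U'$ has a quotient $U_1\boxtimes_{\Fq}U_2$ such that $U_1\neq0$ and $\cG'$ acts nontrivially on $U_2$.

\emph{A lattice with a pole.} Let $M\subseteq\pi$ be a test module with $V(M)=U^\vee$. By Lemma \ref{minimal} and \eqref{sharp}, $M^\vee$ contains $L:=\sD_1^\#\sD_2^\natural U'$. Let $M'\subseteq M$ be the test module of $(U/U')^\vee$, and let $\overline M$ be the image of $M$ in $\pi/B_+M'$. Proposition \ref{finite}$(b)$, applied to $M'$, gives an integer $c$ with
\[X_2^c\bigl(M^\vee\cap\DD(U')\bigr)\subseteq\overline M^\vee\subseteq\DD(U').\]
By Lemma \ref{minimal} in the second variable, $\overline M^\vee\supseteq L$.

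As $\psi_s(L)=L$, we may apply Lemma \ref{invert} and then pass to the quotient $U_1\boxtimes U_2$. We obtain a test module in a representation of $B$ whose dual is a lattice in $D=\DD(U_1\boxtimes U_2)$ containing $\DD(U_1)^\#\otimes\DD(U_2)^\natural$. By Lemma \ref{heis}, $\nabla\DD(U_1)^\#\otimes\nabla\DD(U_2)^\natural$ vanishes in
\[D/(D_1^\#+D_2^\#)=\DD(U_1)/\DD(U_1)^\#\otimes_{\Fq}\DD(U_2)/\DD(U_2)^\#.\]
But both factors have nonzero image by Lemma \ref{nabla}. This is a contradiction.
\end{proof}

\subsection{The trace relation}

\begin{lem}\label{special}
Let $P=P_{\{j\}}$. If $V\in\cC_P$ and $I_j'V=0$, then $V$ satisfies $(\mathrm{T}_j)$.
\end{lem}
\begin{proof}
Let $V=V(M)=U^\vee$ with $M\subseteq\pi$. Choose $\cH_i$ abelian for the neighbours $i\in\Delta$ of $j$.

We first remove the poles in these variables. The annihilator $M''\subseteq M$ of $M^\vee\cap D_i^+$ is a degenerate test module, so $\VV(PM'')=0$ by Theorem \ref{span}. Replace $\pi$ by $\pi/PM''$ and $M$ by its image. By left exactness this does not change $V(M)$. So we may assume that $M^\vee\subseteq D_i^+$ for each neighbour $i$.

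Let $\kappa\colon M^\vee\to U((X_j))$ set the neighbouring variables equal to zero and take the coefficient of $\prod_{|i-j|\geq2}X_i^c$. For large $c$ its image is a lattice, by Lemma \ref{minimal} and because $1\in\sD_i^\natural$ when $\cH_i$ is abelian. Let $M_1\subseteq M$ be the dual of this lattice.

Let $N'$ be the intersection of $N_0$ with the unipotent radical of $P_{\Delta\setminus\{j-1,j+1\}}$. Since $\kappa$ kills $X_iM^\vee$ for each neighbour $i$, we have $M_1\subseteq\pi^{N'}$. The monoid $M_2(\Zp)\cap\GL_2(\Qp)$ acts on $\pi^{N'}$ by
\[g\cdot v:=\sum_{u\in N'/\iota_j(g)N'\iota_j(g)^{-1}}u\,\iota_j(g)v.\]
Inverting the scalar $p$ gives a smooth representation $\sigma$ of $\GL_2(\Qp)$.

On $M_1$ the matrix $\diag(a,1)$ acts as $F_{\lambda_j(a)}$, because the same coset representatives serve for $N'$ and for $H$. The scalar $a$ acts as $\sum_{u\in N_0/N_tH}uF_t$, with $t=\lambda_{j-1}(a)\lambda_{j+1}(a)$. On $A[[X]]$ the operator $\sum_{b<p}\psi\circ(1+X)^{-b}$ preserves constant terms. So the transpose of the scalar $a$ on $M_1^\vee$ is $(a_{j-1}a_{j+1})^{-1}$, which has finite order. Hence $M_1$ injects into $\sigma$, where it is a test module with $V(M_1)=V^{(j)}$. Apply Proposition \ref{rankone}.
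\end{proof}

\begin{thm}\label{image}
Let $J\subseteq\Delta$. A finite module belongs to $\cC_{P_J}$ if and only if it satisfies {\rm(I)}, and $(\mathrm{T}_j)$ for all $j\in J$.
\end{thm}
\begin{proof}
By Proposition \ref{models} and Theorem \ref{adjacent}, it remains to prove $(\mathrm{T}_j)$ for members of $\cC_P$ with $P=P_{\{j\}}$. Let $\mathfrak{j}\subseteq R$ be the common annihilator of the $R$-modules in $\cC_P$. The same two results give
\[\mathfrak{b}\subseteq\mathfrak{j}\subseteq\mathfrak{b}+I_j.\]
(The second inclusion is the reason for working with $P$ in place of $G$.) Corollary \ref{closed} and Lemma \ref{special}, applied to $R/(\mathfrak{j}+I_j')$, give
\[\mathfrak{t}_j\subseteq\mathfrak{j}+I_j'=(\mathfrak{j}\cap I_j)+\mathfrak{b}+I_j'.\]
Intersecting with $I_j$ and using Lemma \ref{split}, we obtain
\[\mathfrak{t}_j\subseteq(\mathfrak{j}\cap I_j)+\bigl(I_j\cap(\mathfrak{b}+I_j')\bigr)\subseteq\mathfrak{j}.\qedhere\]
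\end{proof}

Theorem \ref{A} is the case $J=\Delta$, together with the last assertion of Proposition \ref{models}. By Corollary \ref{closed} the representation in $(a)$ can be taken over $A$.

\section{Applications}\label{sec:app}

\subsection{Admissible representations}\label{sec:adm}

\begin{proof}[Proof of Theorem \ref{B}]
On $\VV(\pi)$ the group $\cG_j$ commutes with $x_i(g)$ for $i\neq j,j+1$ and with $x_j(g)x_{j+1}(g)$. By Theorem \ref{A} it also commutes with $x_j(g)+x_{j+1}(g)$. So the coefficients of $\chi_g$ are central, as claimed in the introduction.

For a submodule $V'\subseteq\VV(\pi)$ let $\pi(V')$ be the union of the representations $GM$, over the test modules with $V(M)\subseteq V'$. Theorem \ref{span} and Lemma \ref{fg} give $\VV(\pi(V'))=V'$. So $V'\mapsto\pi(V')$ is strictly increasing, and $\VV(\pi)$ is artinian. If $\pi$ has finite length, then $\VV(\pi)$ has finite length, so it is finite and so is $\mathcal{Z}(\pi)$.

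The commutative profinite ring $\mathcal{Z}:=\mathcal{Z}(\pi)$ is a product of local rings, and $\VV(\pi)$ is the corresponding direct sum. Hence there are finitely many factors and the Jacobson radical $\mathfrak{m}$ of $\mathcal{Z}$ is open. On $V_0:=\VV(\pi)[\mathfrak{m}]$ each $x_j(g)$ satisfies a monic equation of degree $n$ over the finite ring $\mathcal{Z}/\mathfrak{m}$. So these operators have bounded order. The same holds for $g_j$, which is a scalar multiple of the commuting product $x_1(g)\cdots x_j(g)$.

The group $\cG$ is topologically finitely generated \cite[Thm.\ 7.4.1]{NSW}. A finitely generated profinite group of finite exponent is finite \cite{Ze}. Thus $V_0$ is an artinian module over a finite ring, so it is finite. By Nakayama's lemma $\VV(\pi)^\vee$ is finitely generated over $\mathcal{Z}$.

Finally $\VV(\pi)^\vee$ is a noetherian $A[[\fG]]$-module. So its submodules $\mathfrak{a}\VV(\pi)^\vee$, for ideals $\mathfrak{a}\subseteq\mathcal{Z}$, satisfy the ascending chain condition. A commutative ring having a faithful finitely generated module with this property is noetherian \cite[Thm.\ 3.6]{Mat}.
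\end{proof}

\subsection{Successive extensions of principal series}\label{sec:ps}

\begin{proof}[Proof of Theorem \ref{C}]
The functor $\VV$ takes $\SP_h$ to ordinary modules \cite{Z1} and is fully faithful on $\overline{\SP}_h$ \cite[Thm.\ D]{JZ}. Let $V$ be ordinary and satisfy (I) and (T). We check that the construction of Proposition \ref{models} can be carried out in $\SP_h$.

It starts by writing $V$ as a subquotient of a direct sum. Decompose this sum under the finite commutative algebra generated by the coefficients of the $\chi_g$, and discard the local factors that vanish on $V$. On each remaining factor, $\chi_g$ reduces to $\prod_i(Y-\eta_i(g))$ for characters $\eta_i\colon\cG\to\Fq^\times$. If $g$ lies in the kernels of the $\eta_i$ and of $\varepsilon$ modulo $p$, then all $x_j(g)$, and hence all $g_j$, are unipotent. So the image of $\fG$ has a normal $p$-subgroup with abelian quotient of exponent dividing $q-1$. Thus the remaining summands are ordinary, and so are the modules $R_\nu^\vee$.

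Decompose $\tau_j$ into blocks and discard the summands killed by $\VV$. By left exactness and Theorem \ref{span}, each remaining summand has a constituent whose value is a character over $\Fq$. This constituent is a subquotient of a principal series over $\Fq$, by the values of Colmez's functor on irreducible representations \cite[Thm.\ 0.10]{Co2}. The same then holds for all irreducible objects of its block \cite{Pa2}. So $\Ind_{\overline P_S}^G\tau$ and its subquotients lie in $\SP_h$.

We turn to \cite[Conj.\ 3.4.1]{JZ}. For each $j$, filter an ordinary $V$ by its socle filtration for the factors other than $\cG_j$, and take the isotypic components of the graded pieces. Write $\eta^{(i)}$ for the character of the $i$th factor on a component. The conjecture predicts that $V$ is in the image if every component, as a representation of $\cG_j$, is the value at a representation of $\GL_2(\Qp)$ with central character $\eta^{(j+1)}/\eta^{(j-1)}$. Colmez's functor is identified there with $\VV$ for $n=2$.

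Let $\rho$ be a nonsplit extension of two distinct characters over $\Fq$; one exists because $q>2$. Let $a\colon\cG\to\Fq$ be a nonzero continuous homomorphism. Put $V:=\rho\otimes\Fq[e]/(e^2)$. Let $g_1$ act by $\rho(g)$, let $g_2$ act by $\varepsilon(g)\det\rho(g)(1+a(g)e)$, and let the other factors act trivially.

For $j=1$ the components are copies of $\rho$ with central character $\varepsilon\det\rho$. For $j\geq2$ they have abelian image. By Proposition \ref{rankone} the conditions of the conjecture hold. However,
\[g_1+\varepsilon(g)^{-1}g_2g_1^{-1}=\operatorname{tr}\rho(g)+e\,a(g)\det\rho(g)\,\rho(g)^{-1}.\]
The elements with $a(g)\neq0$ generate $\cG$, and $\rho$ has nonabelian image. So $(\mathrm{T}_1)$ fails, and by Theorem \ref{A} the module $V$ does not embed into $\VV(\pi)$ for any smooth $\pi$.
\end{proof}

\begin{thebibliography}{NSW}
\bibitem[BC]{BC} J.~Bellaïche, G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Astérisque 324 (2009).
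\bibitem[BIP]{BIP} G.~Böckle, A.~Iyengar, V.~Paškūnas, On local Galois deformation rings, \emph{Forum Math.\ Pi} 11 (2023).
\bibitem[Br]{Br} C.~Breuil, Induction parabolique et $(\varphi,\Gamma)$-modules, \emph{Algebra Number Theory} 9 (2015).
\bibitem[Ch]{Ch} G.~Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, in \emph{Automorphic forms and Galois representations}, vol.~1, Cambridge, 2014.
\bibitem[Co1]{Co1} P.~Colmez, $(\varphi,\Gamma)$-modules et représentations du mirabolique de $\GL_2(\Qp)$, Astérisque 330 (2010).
\bibitem[Co2]{Co2} P.~Colmez, Représentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules, Astérisque 330 (2010).
\bibitem[Em1]{Em1} M.~Emerton, On a class of coherent rings, with applications to the smooth representation theory of $\GL_2(\Qp)$ in characteristic $p$, preprint, 2008.
\bibitem[Em2]{Em2} M.~Emerton, Ordinary parts of admissible representations of $p$-adic reductive groups I, Astérisque 331 (2010).
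\bibitem[EP]{EP} M.~Emerton, V.~Paškūnas, On the effaceability of certain $\delta$-functors, Astérisque 331 (2010).
\bibitem[He]{He} F.~Herzig, The classification of irreducible admissible mod $p$ representations of a $p$-adic $\GL_n$, \emph{Invent.\ Math.} 186 (2011).
\bibitem[JZ]{JZ} G.~Jakovác, G.~Zábrádi, Finiteness properties of generalized Montréal functors with applications to mod $p$ representations of $\GL_n(\Qp)$, arXiv:2501.18396.
\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., AMS, 2003.
\bibitem[Ma]{Ma} N.~Marquis, Implications of Breuil--Herzig--Hu--Morra--Schraen's conjectures on Zábrádi's functor, arXiv:2601.09539.
\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge, 1986.
\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[Pa1]{Pa1} V.~Paškūnas, The image of Colmez's Montreal functor, \emph{Publ.\ Math.\ IHÉS} 118 (2013).
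\bibitem[Pa2]{Pa2} V.~Paškūnas, Blocks for mod $p$ representations of $\GL_2(\Qp)$, in \emph{Automorphic forms and Galois representations}, vol.~2, Cambridge, 2014.
\bibitem[PT]{PT} V.~Paškūnas, S.-N.~Tung, Finiteness properties of the category of mod $p$ representations of $\GL_2(\Qp)$, \emph{Forum Math.\ Sigma} 9 (2021).
\bibitem[Pr]{Pr} C.~Procesi, Norms and Cayley Hamilton algebras, arXiv:2011.04909.
\bibitem[SV]{SV} P.~Schneider, M.-F.~Vignéras, A functor from smooth $o$-torsion representations to $(\varphi,\Gamma)$-modules, in \emph{On certain $L$-functions}, Clay Math.\ Proc.\ 13, 2011.
\bibitem[SVZ]{SVZ} P.~Schneider, M.-F.~Vignéras, G.~Zábrádi, From étale $P_+$-representations to $G$-equivariant sheaves on $G/P$, in \emph{Automorphic forms and Galois representations}, vol.~2, Cambridge, 2014.
\bibitem[Se]{Se} J.-P.~Serre, Structure de certains pro-$p$-groupes (d'après Demuškin), Séminaire Bourbaki, exp.\ 252.
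\bibitem[Ses]{Ses} C.~S.~Seshadri, Geometric reductivity over arbitrary base, \emph{Adv.\ Math.} 26 (1977).
\bibitem[Z1]{Z1} G.~Zábrádi, Multivariable $(\varphi,\Gamma)$-modules and smooth $o$-torsion representations, \emph{Selecta Math.} 24 (2018).
\bibitem[Z2]{Z2} G.~Zábrádi, Multivariable $(\varphi,\Gamma)$-modules and products of Galois groups, \emph{Math.\ Res.\ Lett.} 25 (2018).
\bibitem[Ze]{Ze} E.~Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, \emph{Math.\ USSR-Izv.} 36 (1991); for $2$-groups, \emph{Math.\ USSR-Sb.} 72 (1992).
\end{thebibliography}

\end{document}
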